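\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin\Delta}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\MT}{MT}

\title[Sharp stability of P\'olya--Szeg\H o]{On the sharp stability of the P\'olya--Szeg\H o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the quantitative P\'olya--Szeg\H o inequality with optimal exponents, for all $n\ge2$ and $1<p<\infty$. This identifies every pair of exponents for which the estimate of Cianchi, Esposito, Fusco and Trombetti holds. We also determine, up to a constant factor, the modulus of stability of each compactly supported radial profile, and we characterize the profiles for which stability is quadratic.

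The proof builds on an idea of Guerra, Machado and Ramos: the deficit controls the rate at which the distance from a level set to a ball changes with the level. A monotonicity formula for a weighted excess volume extends this control to the drift of the centers. No regularity of the function is needed, and the constants in the main theorems are computable.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1<p<\infty$, and let $u\in W^{1,p}(\R^n)$ be nonnegative, with $0<|\{u>0\}|<\infty$. Its symmetric decreasing rearrangement $u^*$ is obtained by replacing each set $\{u>t\}$ with the ball of equal measure centered at the origin. By the P\'olya--Szeg\H o inequality, $u^*\in W^{1,p}(\R^n)$ and
\[
 \delta(u):=\int_{\R^n}|\nabla u|^p\dd x-\int_{\R^n}|\nabla u^*|^p\dd x\ge0 .
\]
This is the usual first step in the proofs of the Faber--Krahn, Sobolev and Moser--Trudinger inequalities. The associated stability problem is to estimate
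\[
 d(u):=\inf_{y\in\R^n}\|u-u^*(\cdot-y)\|_{L^1(\R^n)}
\]
in terms of the deficit $\delta(u)$.

The deficit alone is not enough. If the graph of $u^*$ has a plateau at an intermediate height, the part above the plateau can slide at no cost. One therefore has to take into account
\[
 M_v(\sigma):=\bigl|\{|\nabla v|\le\sigma\}\cap\{0<v<\|v\|_\infty\}\bigr|,\qquad\sigma\ge0 .
\]
Brothers--Ziemer~\cite{BZ} proved that $\delta(u)=0$ and $M_{u^*}(0)=0$ together imply $d(u)=0$. For functions with $\delta(u)=0$, Cianchi--Fusco~\cite{CF} and Burchard--Ferone~\cite{BF} bounded $d(u)$ by a power of the measure of the critical set.

To describe what is known for $\delta(u)>0$, call $u$ \emph{normalized} if
\[
 |\{u>0\}|=\omega_n:=|B_1|,\qquad \|\nabla u^*\|_{L^p}=1 .
\]
This can be arranged by a dilation and a multiplication by a constant. Cianchi--Esposito--Fusco--Trombetti~\cite{CEFT} proved that, for some $a,b,C>0$ depending on $n$ and $p$, all normalized functions satisfy
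\begin{equation}\label{eq.CEFT}
 d(u)\le C\bigl[M_{u^*}(\delta(u)^a)+\delta(u)\bigr]^b .
\end{equation}
This estimate underlies many quantitative comparison theorems; see~\cite{ABMP} and the account in the introduction of~\cite{Chiti}. To our knowledge, its optimal exponents have not been determined for any $n$ or $p$. Barchiesi--Capriani--Fusco--Pisante~\cite{BCFP} obtained explicit power estimates when $u$ is concave or log-concave. Sharp stability is known for several related inequalities, among them the isoperimetric~\cite{FMP,FiMP}, Faber--Krahn~\cite{BDV,FZ,GMR} and fractional Faber--Krahn~\cite{GNR} inequalities. See also~\cite{ALM} for Talenti's inequality and~\cite{NL} for nonlocal energies.

Our first result is the optimal form of~\eqref{eq.CEFT}. Set
\[
 \gamma:=1-\frac1p+\frac1n,\qquad
 \theta:=\min\{1,\gamma\},\qquad
 \kappa:=\min\Bigl\{\frac12,\gamma\Bigr\}.
\]
Note that $\kappa=1/2$ exactly when $p\ge 2n/(n+2)$. This covers all $p\ge2$, and all $p$ in the plane.

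\begin{theorem}\label{thm.main}
There are computable constants $C,c>0$ and $\sigma_0\in(0,1]$, depending only on $n$ and $p$, with the following properties.
\begin{enumerate}
\item Every normalized $u$ satisfies, for all $\sigma\in(0,1]$,
\begin{equation}\label{eq.main}
 d(u)\le C\left[M_{u^*}(\sigma)^\theta+\Bigl(\frac{\delta(u)}{\sigma^p}\Bigr)^{\kappa}\right].
\end{equation}
\item Both terms are optimal. For all $\sigma\in(0,\sigma_0]$ and $\eps\in(0,1]$ there are normalized $u_1,u_2$ with
\begin{align*}
 M_{u_1^*}(\sigma)&=0, & \delta(u_1)&\le\eps\sigma^p, & d(u_1)&\ge c\,\eps^\kappa,\\
 M_{u_2^*}(\sigma)&\le\eps, & \delta(u_2)&=0, & d(u_2)&\ge c\,\eps^\theta .
\end{align*}
\end{enumerate}
\end{theorem}

Estimate~\eqref{eq.main} also holds with $M_u$ in place of $M_{u^*}$, and for functions that change sign; see Section~\ref{sec.variants}. The exponents in~\eqref{eq.CEFT} can be read off at once.

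\begin{corollary}\label{cor.exponents}
Let $a,b>0$. Inequality~\eqref{eq.CEFT} holds for all normalized $u$, with a constant independent of $u$, if and only if $b\le\kappa(1-ap)$.
\end{corollary}

\begin{proof}
Suppose that $b\le\kappa(1-ap)$, so that $b\le\theta$. If $0<\delta(u)\le1$, take $\sigma=\delta(u)^a$ in~\eqref{eq.main} and use $M_{u^*}\le\omega_n$. If $\delta(u)=0$, let $\sigma\downarrow0$. If $\delta(u)>1$, use $d(u)\le2\|u^*\|_{L^1}\le C$.

Conversely, apply~\eqref{eq.CEFT} to $u_1$ with $\eps=\min\{1,\sigma^{1/a-p}\}$. Since $\delta(u_1)^a\le\sigma$, we get $c\eps^\kappa\le C\sigma^{b/a}$. Letting $\sigma\downarrow0$ gives $b\le\kappa(1-ap)$.
\end{proof}

One can also fix the rearrangement and ask for the exact rate. By a \emph{profile} we mean a nonnegative, radially nonincreasing $v\in W^{1,p}(\R^n)$ with $\{v>0\}=B_1$. Its modulus of stability is
\[
 \Theta_v(t):=\sup\{d(u):\ u^*=v,\ \delta(u)\le t\}.
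\]
For a Lipschitz function $h:[0,1]\to\R$, put
\[
 L_v(h):=\inf_{z\in\R}\int_{B_1}\min\{|x|,|h(|x|)-z|\}\,|\nabla v|\dd x,\qquad
 Q_v(h):=\int_{B_1}h'(|x|)^2|\nabla v|^p\dd x,
\]
and consider the one-dimensional problem
\[
 \Lambda_v(t):=\sup\{L_v(h):\ |h'|\le1,\ Q_v(h)\le t\}.
\]
It models the functions whose level set of radius $r$ is a ball centered at $h(r)e_1$. Our second result says that no other function behaves worse.

\begin{theorem}\label{thm.modulus}
There is $c=c(n,p)>0$, and for every profile $v$ there is $C_v<\infty$, such that
\[
 c\,\Lambda_v(t)\le\Theta_v(t)\le C_v\,\Lambda_v(t)\qquad\text{for all }t\in[0,1].
\]
\end{theorem}

The dependence of $C_v$ on $v$ is explicit; see~\eqref{eq.explicit}.

\begin{corollary}\label{cor.quadratic}
Let $v$ be a profile and $H(r):=\min\bigl\{\int_{B_r}|\nabla v|,\int_{B_1\setminus B_r}|\nabla v|\bigr\}$. There is $K<\infty$ such that $d(u)^2\le K\delta(u)$ whenever $u^*=v$ if and only if
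\begin{equation}\label{eq.criterion}
 \int_{\{0<v<\|v\|_\infty\}}\frac{H(|x|)^2}{|x|^{2n-2}\,|\nabla v|^p}\dd x<\infty .
\end{equation}
\end{corollary}

For example, the cone $(1-|x|)_+$ is quadratically stable for every $p$. The paraboloid $(1-|x|^2)_+$ is quadratically stable exactly when $p<n+4$.

The proofs rest on an idea from the work of Guerra--Machado--Ramos~\cite{GMR} on the torsion function. Index the superlevel sets of $u$ by their volume, $|E_r|=\omega_nr^n$, and let $w(r)$ be the value of $|\nabla u^*|$ on $\partial B_r$. Then
\begin{equation}\label{eq.intro_identity}
 \delta(u)=\int_0^1w(r)^p\bigl(D_H(r)+pD_I(r)\bigr)\Per(B_r)\dd r,
\end{equation}
where $D_I$ is the isoperimetric deficit of $E_r$ and $D_H$ measures the oscillation of $|\nabla u|$ on its boundary. Both defects are already present in~\cite{BZ,CEFT}. The insight of~\cite{GMR} is that their square roots bound the \emph{derivative} of $r\mapsto\inf_y|E_r\sd B_r(y)|$ from above. Information can then be carried from one level to another with no loss of exponent, a Lipschitz bound taking care of the radii where $w$ is small.

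That function does not see the centers, whose drift is the main source of instability here. We therefore fix the center $y$ and prove two differential inequalities. With $\eta\approx\min\{1,\sqrt{D_H+D_I}\}$, they read
\[
 \frac{\mathrm d}{\mathrm dr}\frac{|E_r\setminus B_r(y)|}{r^n}\le n\omega_n\frac{\eta(r)}r,
 \qquad
 \frac{\mathrm d}{\mathrm dr}\int_{E_r\setminus B_r(y)}\frac{\mathrm dx}{|x-y|^{n-1}}\ge-n\omega_n\eta(r).
\]
The first is the counterpart of the estimate in~\cite{GMR}, and it carries information outwards. We obtain it without the strong isoperimetric inequality of Fusco--Julin~\cite{FJ} and without the boundedness assumption used there. The second carries information inwards. Its integral scales like a length, as a displacement of the center does. This is what keeps the estimates sharp on small level sets.

The paper is organized as follows. In Section~\ref{sec.prelim} we establish~\eqref{eq.intro_identity} for arbitrary Sobolev functions. Section~\ref{sec.propagation} gives the two propagation estimates. Theorem~\ref{thm.main} is proved in Section~\ref{sec.sharp}, and Theorem~\ref{thm.modulus} in Section~\ref{sec.modulus}. Section~\ref{sec.comments} gives variants and applications, including quadratic stability of the ball for the Moser--Trudinger functional.

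\section*{LLM Usage}
This manuscript, including its proofs, was written by a large language model.

\section{Preliminaries and the level-set identity for the deficit}\label{sec.prelim}

Unless stated otherwise, $c$ and $C$ are positive computable constants that depend only on $n$ and $p$. We refer to~\cite{AFP} for the coarea, Gauss--Green and disintegration theorems. The only stability result we use is the quantitative isoperimetric inequality~\cite{FMP}, with the explicit constant of~\cite{FiMP}. It gives $C_0=C_0(n)\ge2$ such that, whenever $|E|=|B_r|$,
\begin{equation}\label{eq.QII}
 \min_{y\in\R^n}\frac{|E\sd B_r(y)|}{|B_r|}\le C_0\left(\frac{\Per(E)}{P(r)}-1\right)^{1/2},
 \qquad P(r):=n\omega_nr^{n-1}.
\end{equation}

\subsection{The family of level sets}
In this section and the next, $u\in W^{1,p}(\R^n)$ is nonnegative and vanishes outside a Borel set $\Omega$ with $|\Omega|=\omega_n$. We take $\Omega=\{u>0\}$ except in Section~\ref{sec.domains}. Fix Borel representatives of $u$ and $\nabla u$.

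Write $u^*(x)=U(|x|)$. The function $U$ is nonincreasing and locally absolutely continuous on $(0,1]$, and $U(1)=0$. Set $w=-U'$ where the derivative exists, and $w=0$ elsewhere.

By Ryff's theorem~\cite{Ryff}, there is a Borel map $\psi:\Omega\to(0,1)$ such that $u=U\circ\psi$ a.e.\ in $\Omega$ and the nested sets
\[
 E_r:=\{\psi<r\},\qquad 0<r\le1,
\]
have measure $\omega_nr^n$. If $w(r)>0$, then $U(s)>U(r)$ exactly when $s<r$. In that case $E_r=\{u>U(r)\}$ up to a null set.

We disintegrate Lebesgue measure with respect to $\psi$. This gives measures $\mu_r$ on $\R^n$, of total mass $P(r)$, such that
\begin{equation}\label{eq.disintegration}
 \int_\Omega f(x,\psi(x))\dd x=\int_0^1\int f(x,r)\dd\mu_r(x)\dd r
\end{equation}
for every Borel $f$ that is nonnegative or bounded. When $u$ is smooth and the level is regular, $\mu_r$ is surface measure on $\partial E_r$ times the normal velocity. In general it also accounts for the critical set of $u$.

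\begin{lemma}\label{lem.family}
The following properties hold.
\begin{enumerate}
\item Let $0<a<b\le1$, and let $f\in C^1(\R^n\times[a,b])$ with $f$ and $\partial_rf$ bounded. Then $r\mapsto\int_{E_r}f(x,r)\dd x$ is absolutely continuous on $[a,b]$, with derivative
\[
 \int f(x,r)\dd\mu_r(x)+\int_{E_r}\partial_rf(x,r)\dd x .
\]
\item For a.e.\ $r$ with $w(r)=0$, we have $\nabla u=0$ $\mu_r$-a.e. For a.e.\ $r$ with $w(r)>0$, the set $E_r$ has finite perimeter and
\begin{equation}\label{eq.coarea}
 |\nabla u|\,\mu_r=w(r)\,\Hn|_{\partial^*E_r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem and~\eqref{eq.disintegration},
\begin{align*}
 \int_a^b\int_{E_r}\partial_rf\dd x\dd r
 &=\int_{E_b}\bigl[f(x,b)-f(x,\max\{a,\psi(x)\})\bigr]\dd x\\
 &=\int_{E_b}f(x,b)\dd x-\int_{E_a}f(x,a)\dd x-\int_a^b\int f\dd\mu_r\dd r .
\end{align*}
The same holds on every subinterval, which proves (1).

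For (2), let $f\in C_c(\R^n)$. Up to a null set, $E_b\setminus E_a$ differs from $\{U(b)<u<U(a)\}$ only inside $\{u=U(a)\}\cup\{u=U(b)\}$, where $\nabla u=0$ a.e. The coarea formula and the substitution $t=U(r)$ give
\[
 \int_a^b\int f|\nabla u|\dd\mu_r\dd r
 =\int_{U(b)}^{U(a)}\int_{\partial^*\{u>t\}}f\dd\Hn\dd t
 =\int_{(a,b)\cap\{w>0\}}w(r)\int_{\partial^*E_r}f\dd\Hn\dd r .
\]
Here we used that $w=0$ a.e.\ on the preimage under $U$ of any null set of levels. Now vary $a$ and $b$, and let $f$ run through a countable dense family.
\end{proof}

\subsection{The two defects}
Let $\phi(\xi):=\xi^p-1-p(\xi-1)$, which is nonnegative for $\xi\ge0$. For $0\le\xi\le1$, Taylor's formula gives
\begin{equation}\label{eq.phi}
 \phi(\xi)=p(p-1)(1-\xi)^2\int_0^1(1-s)\bigl(1-s(1-\xi)\bigr)^{p-2}\dd s\ge\frac{p-1}2(1-\xi)^2 .
\end{equation}
Indeed, the integral is at least $1/2$ if $p\le2$, and at least $1/p$ if $p\ge2$.

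Call $r\in(0,1)$ \emph{regular} if $w(r)>0$, $\Per(E_r)<\infty$ and~\eqref{eq.coarea} holds. For such $r$, set $\xi_r:=|\nabla u|/w(r)$ and
\[
 D_H(r):=\frac1{P(r)}\int\phi(\xi_r)\dd\mu_r,\qquad
 D_I(r):=\frac1{P(r)}\int(\xi_r-1)\dd\mu_r=\frac{\Per(E_r)}{P(r)}-1 .
\]
Both are nonnegative. At the other radii we put $D_H=D_I=0$. Finally, define
\[
 \eta(r):=
 \begin{cases}
 \min\Bigl\{1,\ \sqrt{\tfrac{2}{p-1}D_H(r)}+\sqrt{D_I(r)}\Bigr\}&\text{if $r$ is regular},\\
 1&\text{otherwise}.
 \end{cases}
\]

\begin{proposition}\label{prop.eta}
Identity~\eqref{eq.intro_identity} holds, and
\begin{equation}\label{eq.budget}
 \int_0^1\eta^2w^pP\dd r\le\frac3{p-1}\,\delta(u).
\end{equation}
For every $r\in(0,1]$ there is $y_r\in\R^n$ such that
\begin{equation}\label{eq.center}
 |E_r\sd B_r(y_r)|\le C_0\,\eta(r)|B_r|.
\end{equation}
If $\eta(r)<1$, every bounded $C^1$ vector field $X$ with bounded derivatives satisfies
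\begin{equation}\label{eq.flux}
 \int_{E_r}\ddiv X\dd x\le\int|X|\dd\mu_r+\|X\|_\infty P(r)\eta(r).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq.disintegration} and Lemma~\ref{lem.family}(2),
\[
 \delta(u)=\int_{\{w>0\}}w(r)^p\int(\xi_r^p-1)\dd\mu_r\dd r,
\]
which is~\eqref{eq.intro_identity}. At regular radii, the Cauchy--Schwarz inequality gives $\eta^2\le(\frac2{p-1}+\frac1p)(D_H+pD_I)$, and~\eqref{eq.budget} follows. Estimate~\eqref{eq.center} is trivial if $\eta(r)=1$, and otherwise follows from~\eqref{eq.QII}.

Let $\eta(r)<1$. Then $r$ is regular and $D_I(r)<1$. By~\eqref{eq.phi} and Cauchy--Schwarz,
\[
 \int(\xi_r-1)_+\dd\mu_r=\int(1-\xi_r)_+\dd\mu_r+P(r)D_I(r)\le P(r)\eta(r).
\]
The Gauss--Green formula and~\eqref{eq.coarea} give $\int_{E_r}\ddiv X\dd x\le\int|X|\xi_r\dd\mu_r$. Since $\xi_r\le1+(\xi_r-1)_+$, we obtain~\eqref{eq.flux}.
\end{proof}

\section{Propagation across level sets with a fixed center}\label{sec.propagation}

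For $y\in\R^n$, consider the continuous function
\[
 q_y(r):=|E_r\setminus B_r(y)|=\tfrac12|E_r\sd B_r(y)|\le\omega_nr^n .
\]
Let $\tau$ be the measure $w(r)P(r)\dd r$ on $(0,1)$. The layer-cake formula and the substitution $t=U(r)$ give
\begin{equation}\label{eq.layer}
 \|u-u^*(\cdot-y)\|_{L^1}=2\int_0^1q_y(r)w(r)\dd r=\frac2{n\omega_n}\int_0^1\frac{q_y(r)}{r^{n-1}}\dd\tau(r).
\end{equation}
So we need to estimate $q_y$ at all radii with a single $y$. We begin with the two inequalities announced in the introduction.

\begin{lemma}\label{lem.monotonicity}
For all $y\in\R^n$ and $0<r\le R\le1$,
\begin{align}
 \frac{q_y(R)}{R^n}&\le\frac{q_y(r)}{r^n}+n\omega_n\int_r^R\frac{\eta(s)}s\dd s,\label{eq.outward}\\
 \int_{E_r\setminus B_r(y)}\frac{\mathrm dx}{|x-y|^{n-1}}
 &\le\int_{E_R\setminus B_R(y)}\frac{\mathrm dx}{|x-y|^{n-1}}+n\omega_n\int_r^R\eta(s)\dd s.\label{eq.weighted}
\end{align}
\end{lemma}

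\begin{proof}
We may assume $y=0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set
\[
 f(x,s)=\chi(|x|/s),\qquad X=f\,\frac xs,\qquad m(s)=\int_{E_s}f(x,s)\dd x .
\]
Then $|X|\le f\le1$, $\partial_sf\ge0$ and $\ddiv X=nf/s-\partial_sf$. For a.e.\ $s$ with $\eta(s)<1$, Lemma~\ref{lem.family}(1) and~\eqref{eq.flux} give
\[
 m'(s)\ge\int_{E_s}(\ddiv X+\partial_sf)\dd x-P(s)\eta(s)=\frac nsm(s)-P(s)\eta(s).
\]
The resulting inequality also holds a.e.\ where $\eta(s)=1$, because $m'\ge0$ and $nm(s)/s\le P(s)$. Hence $(s^{-n}m)'\ge-n\omega_n\eta/s$. Integrate over $[r,R]$ and let $\chi\uparrow\mathbf 1_{[0,1)}$. Since $m(s)\to\omega_ns^n-q_0(s)$, this proves~\eqref{eq.outward}.

Next let $\zeta:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. This time set
\[
 f(x,s)=\frac{\zeta(|x|-s)}{|x|^{n-1}},\qquad X=f\,\frac{x}{|x|},\qquad m(s)=\int_{E_s}f(x,s)\dd x .
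\]
We have $|X|=f\le s^{1-n}$. The field $x/|x|^n$ is divergence free away from the origin, so $\ddiv X=-\partial_sf$. Where $\eta(s)<1$, the same argument gives
\[
 m'(s)\ge-s^{1-n}P(s)\eta(s)=-n\omega_n\eta(s).
\]
Where $\eta(s)=1$, we use instead
\[
 m'(s)\ge-\int_{\R^n}\frac{\zeta'(|x|-s)}{|x|^{n-1}}\dd x=-n\omega_n .
\]
Integrating and letting $\zeta\uparrow\mathbf 1_{(0,\infty)}$ gives~\eqref{eq.weighted}.
\end{proof}

The weight in~\eqref{eq.weighted} is small far from $y$. The distant part of $E_r$ therefore needs a separate argument, which uses~\eqref{eq.center} and the fact that the sets are nested.

\begin{proposition}\label{prop.inward}
For all $y\in\R^n$ and $0<r\le R\le1$,
\begin{equation}\label{eq.inward}
 \frac{q_y(r)}{r^{n-1}}\le C(n)\left(\frac{q_y(R)}{R^{n-1}}+\int_r^R\eta(s)\dd s\right).
\end{equation}
\end{proposition}

\begin{proof}
Take $y=0$, write $q=q_0$, and fix $R$. Let $N(r)$ be the expression in parentheses. It is nonincreasing in $r$. We first assume that
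\begin{equation}\label{eq.half}
 q(s)\le\tfrac12|B_s|\qquad\text{for all }s\in(r,R].
\end{equation}
By~\eqref{eq.weighted},
\[
 |E_r\cap(B_{6r}\setminus B_r)|\le(6r)^{n-1}\int_{E_r\setminus B_r}|x|^{1-n}\dd x\le Cr^{n-1}N(r).
\]
It remains to bound $|E_r\setminus B_{6r}|$. If $R\le2r$, this is at most $q(R)\le(2r)^{n-1}N(r)$. If $R>2r$, we claim that
\begin{equation}\label{eq.far}
 |E_s\setminus B_{3s}|\le2C_0\,\eta(s)|B_s|\qquad\text{for }r<s<2r .
\end{equation}
This is trivial when $C_0\eta(s)\ge1/2$. Otherwise, by~\eqref{eq.center}, the ball $B_s(y_s)$ contains more than half of $E_s$. By~\eqref{eq.half}, the ball $B_s$ contains at least half of it. The two balls then meet, so $B_s(y_s)\subset B_{3s}$, and~\eqref{eq.far} follows from~\eqref{eq.center}. Since $E_r\setminus B_{6r}\subset E_s\setminus B_{3s}$, averaging~\eqref{eq.far} in $s$ gives
\[
 |E_r\setminus B_{6r}|\le Cr^{n-1}\int_r^{2r}\eta\dd s\le Cr^{n-1}N(r).
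\]
This proves~\eqref{eq.inward} under assumption~\eqref{eq.half}, with a constant $C_1(n)$.

If~\eqref{eq.half} fails, let $r'$ be the largest $s\in[r,R]$ with $q(s)\ge\frac12|B_s|$. Then~\eqref{eq.half} holds with $r'$ in place of $r$, and so
\[
 \frac{q(r)}{r^{n-1}}\le\omega_nr'\le\frac{2q(r')}{(r')^{n-1}}\le2C_1N(r')\le2C_1N(r).\qedhere
\]
\end{proof}

\section{Sharp quantitative P\'olya--Szeg\H o inequality}\label{sec.sharp}

\subsection{The upper bound}
We choose a center at one large level, propagate outwards to the support, and then propagate inwards to all levels.

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
Write $M=M_{u^*}(\sigma)$ and $\eps=\delta(u)/\sigma^p$. Since $d(u)\le C$, we may assume $\eps\le1$. Let $r_1\in[0,1)$ be such that $\{0<u^*<\|u\|_\infty\}=B_1\setminus B_{r_1}$ up to a null set. Then $w=0$ on $(0,r_1)$. Split $(r_1,1)$ into $Z=\{w\le\sigma\}$ and $G=\{w>\sigma\}$. By the definition of $M$ and by~\eqref{eq.budget},
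\begin{equation}\label{eq.ZG}
 \int_ZP\dd r=M,\qquad\int_G\eta^2P\dd r\le C\eps .
\end{equation}

\emph{Choice of the center.} Let $\bar r=\max\{r_1,1/2\}$. From~\eqref{eq.ZG} and $\eta\le1$ we get
\[
 \int_{\bar r}^1\eta\dd r\le C(M+\sqrt\eps).
\]
We claim that $\eta(s)\le C(M+\sqrt\eps)$ for some $s\in(\bar r,1)$. If $r_1\le1/2$, this follows from the last display. If $r_1>1/2$, then $w^pP\dd r$ is a probability measure on $(\bar r,1)$, and~\eqref{eq.budget} provides $s$ with $\eta(s)^2\le C\delta(u)\le C\eps$. Take $y=y_s$. By~\eqref{eq.center} and~\eqref{eq.outward},
\begin{equation}\label{eq.anchor}
 q_y(1)\le C(M+\sqrt\eps)\le C(M^\theta+\eps^\kappa).
\end{equation}

\emph{Integration over the levels.} By H\"older's inequality,
\begin{equation}\label{eq.T}
 T(r):=\tau((0,r))=\int_{B_r}|\nabla u^*|\dd x\le|B_r|^{1-1/p}=Cr^{n\gamma-1}.
\end{equation}
Fix $\rho\in[0,1]$. In~\eqref{eq.layer}, use $q_y(r)\le\omega_nr^n$ for $r<\rho$, and use~\eqref{eq.inward} with $R=1$ for $r>\rho$. Fubini's theorem gives
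\begin{equation}\label{eq.split}
 d(u)\le C\left(q_y(1)+\rho^{n\gamma}+\int_\rho^1\eta\,T\dd r\right).
\end{equation}
The function $T$ vanishes on $(0,r_1)$, so only $Z$ and $G$ contribute to the integral. The set $Z'=\{r^n:r\in Z\}\subset(0,1)$ has measure $M/\omega_n$. Hence
\[
 \int_Z\eta\,T\dd r\le C\int_{Z'}t^{\gamma-1}\dd t\le CM^\theta,
\]
because $t^{\gamma-1}$ is bounded if $\gamma\ge1$ and decreasing if $\gamma<1$. On $G$, the Cauchy--Schwarz inequality and~\eqref{eq.ZG} give
\[
 \int_{G\cap(\rho,1)}\eta\,T\dd r\le C\sqrt{\eps J(\rho)},\qquad
 J(\rho):=\int_\rho^1\frac{T(r)^2}{r^{n-1}}\dd r\le C\int_\rho^1r^{n(2\gamma-1)}\frac{\mathrm dr}r .
\]

If $\gamma>1/2$, then $J(0)\le C$, and we take $\rho=0$. If $\gamma<1/2$, we take $\rho=\eps^{1/n}$, which gives $\rho^{n\gamma}+\sqrt{\eps J(\rho)}\le C\eps^\gamma$. (When $\eps=0$, the integral over $G$ vanishes.) If $\gamma=1/2$, then $p=2n/(n+2)<2$. In this case~\eqref{eq.T} and Hardy's inequality in the variable $r^n$ give
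\[
 J(0)=\int_0^1\Bigl(\frac{T(r)}{r^{n\gamma-1}}\Bigr)^2\frac{\mathrm dr}r
 \le C\int_0^1\Bigl(\frac{T(r)}{r^{n\gamma-1}}\Bigr)^p\frac{\mathrm dr}r
 =C\int_0^1\Bigl(\frac{T(r)}{r^n}\Bigr)^pr^{n-1}\dd r
 \le C\int_0^1w^pP\dd r=C,
\]
and we again take $\rho=0$. In all three cases, \eqref{eq.anchor} and~\eqref{eq.split} yield~\eqref{eq.main}.
\end{proof}

\subsection{Optimality}
The examples have nested balls as level sets, like the nonsymmetric extremals in~\cite{BZ,BF}. Here we also let the balls slide where the gradient does not vanish.

\begin{lemma}\label{lem.sliding}
Let $v$ be a profile, and let $h$ be Lipschitz with $|h'|\le1$. There is a nonnegative $u\in W^{1,p}(\R^n)$ with
\[
 u^*=v,\qquad\delta(u)\le Q_v(h),\qquad d(u)\ge c\,L_v(h).
\]
\end{lemma}

\begin{proof}
Let $0<\lambda_0\le1/2$. Put $g=\lambda_0(h-h(1))$ on $[0,1]$ and $g=0$ on $[1,\infty)$. The map $\Phi(x)=x+g(|x|)e_1$ is a bi-Lipschitz homeomorphism of $\R^n$, and it sends $B_r$ onto $B_r(g(r)e_1)$. Thus $u=v\circ\Phi^{-1}$ belongs to $W^{1,p}(\R^n)$ and $u^*=v$. Almost everywhere,
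\[
 \det D\Phi=1+g'(|x|)\frac{x_1}{|x|},\qquad(\nabla u)\circ\Phi=\frac{\nabla v}{\det D\Phi}.
\]
Since $x_1/|x|$ has mean zero on spheres, Taylor's formula gives
\[
 \delta(u)=\int_{B_1}|\nabla v|^p\left[\Bigl(1+g'(|x|)\frac{x_1}{|x|}\Bigr)^{1-p}-1\right]\dd x\le C\lambda_0^2Q_v(h).
\]
Fix $\lambda_0$ so that $C\lambda_0^2\le1$. For every $y\in\R^n$,
\[
 \|u-v(\cdot-y)\|_{L^1}=\int_0^1|B_r(g(r)e_1)\sd B_r(y)|\,w(r)\dd r
 \ge c\int_0^1\min\{r,|g(r)-y\cdot e_1|\}\dd\tau(r).
\]
The last integral is at least $\lambda_0L_v(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Let $\sigma_0=\min\{1,\frac12(8\omega_n)^{-1/p}\}$. Given $0<\ell\le\rho\le1/4$ and $0\le\alpha\le2\sigma_0$, let $v$ be the profile with
\[
 w=A\rho^{-n/p}\ \text{ on }(0,\rho),\qquad w=\alpha\ \text{ on }(\rho,\rho+\ell),\qquad w=A\ \text{ on }(\rho+\ell,1),
\]
where $A$ is determined by $\|\nabla v\|_{L^p}=1$. Then $7/16\le\omega_nA^p\le1$, and in particular $A>\sigma_0$.

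For $0<\lambda\le1$, define $h$ by $h(0)=0$ and $h'=\lambda\mathbf 1_{(\rho,\rho+\ell)}$. For any $z\in\R$, the inequality $\min\{r,|h(r)-z|\}\ge\lambda\ell/2$ holds throughout $(\rho/2,\rho)$ or throughout $(1/2,1)$. Both intervals have $\tau$-measure at least $c\rho^{n\gamma-1}$. Lemma~\ref{lem.sliding} therefore gives a normalized $u$ with
\[
 \delta(u)\le C\alpha^p\lambda^2\ell\rho^{n-1},\qquad d(u)\ge c\,\lambda\ell\rho^{n\gamma-1}.
\]

Let $c_1=c_1(n,p)>0$ be small. For $u_1$, take $\alpha=2\sigma$ and $\ell=\rho$, so that $M_v(\sigma)=0$. Choose $(\rho,\lambda)=(1/4,c_1\sqrt\eps)$ if $\gamma\ge1/2$, and $(\rho,\lambda)=(c_1\eps^{1/n},1)$ if $\gamma<1/2$.

For $u_2$, take $\alpha=0$ and $\lambda=1$, so that $\delta(u)=0$ and $M_v(\sigma)\le C\ell\rho^{n-1}$. Choose $(\rho,\ell)=(1/4,c_1\eps)$ if $\gamma\ge1$, and $\rho=\ell=c_1\eps^{1/n}$ if $\gamma<1$.
\end{proof}

\section{The modulus of stability of a fixed profile}\label{sec.modulus}

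We fix a profile $v$ and drop it from the notation $L_v,Q_v,\Lambda_v,\Theta_v$. For $0\le\lambda\le1$ we have $L(\lambda h)\ge\lambda L(h)$, and so
\begin{equation}\label{eq.scaling}
 \Lambda(\lambda^2t)\ge\lambda\Lambda(t).
\end{equation}
Testing with a small multiple of $h(r)=r$ shows that $\Lambda(1)>0$. We also record that
\[
 \int_0^1\mathrm d\tau=\|\nabla v\|_{L^1},\qquad\int_0^1r\dd\tau=n\|v\|_{L^1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm.modulus}]
The lower bound follows from Lemma~\ref{lem.sliding}. For the upper bound, let $u^*=v$ and $\delta(u)\le t$, and define
\[
 h(r):=\int_0^r\eta(s)\dd s .
\]
Then $|h'|\le1$, and $Q(h)\le Ct$ by~\eqref{eq.budget}. Thus $L(h)\le C\Lambda(t)$ by~\eqref{eq.scaling}. Fix $z\in\R$ and write $g(r)=\min\{r,|h(r)-z|\}$.

Let $s\in(0,1)$ and $y=y_s$. We combine~\eqref{eq.center} with~\eqref{eq.inward} for $r\le s$, and with~\eqref{eq.outward} for $r\ge s$. Together with $q_y(r)\le\omega_nr^n$, this gives, for all $r\in(0,1]$,
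\[
 \frac{q_y(r)}{r^{n-1}}\le C\min\Bigl\{r,\ \eta(s)+\frac{|h(r)-h(s)|}s\Bigr\}
 \le\frac Cs\bigl(\eta(s)+g(s)+g(r)\bigr).
\]
By~\eqref{eq.layer},
\begin{equation}\label{eq.each_s}
 s\,d(u)\le C\|\nabla v\|_{L^1}\bigl(\eta(s)+g(s)\bigr)+C\int_0^1g\dd\tau .
\end{equation}

We integrate this in $s$, with respect to $\tau$, over $S=\{w\ge\|v\|_{L^1}/\omega_n\}$. The complement of $S$ has $\tau$-measure at most $\|v\|_{L^1}$, so $\int_Ss\dd\tau\ge(n-1)\|v\|_{L^1}$. Moreover,
\[
 \Bigl(\int_S\eta\dd\tau\Bigr)^2\le Q(h)\int_Sw^{1-p}\dd\tau\le Ct\,\|v\|_{L^1}^{1-p}\|\nabla v\|_{L^1}.
\]
Taking the infimum over $z$, we obtain from~\eqref{eq.each_s}
\begin{equation}\label{eq.explicit}
 d(u)\le C\,\frac{\|\nabla v\|_{L^1}}{\|v\|_{L^1}}
 \left(\Lambda(t)+\bigl(\|v\|_{L^1}^{1-p}\|\nabla v\|_{L^1}\bigr)^{1/2}\sqrt t\right).
\end{equation}
Finally, \eqref{eq.scaling} gives $\sqrt t\le\Lambda(t)/\Lambda(1)$ for $t\le1$.
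\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.quadratic}]
Since $d(u)\le2\|v\|_{L^1}$, Theorem~\ref{thm.modulus} shows that quadratic stability is equivalent to a bound $\Lambda(t)\le A\sqrt t$ on $[0,1]$. Condition~\eqref{eq.criterion} says that
\[
 I:=\int_{\{H>0\}}\frac{H^2}{w^pP}\dd r<\infty .
\]
Let $r_0$ be a median of $\tau$. By Fubini's theorem,
\begin{equation}\label{eq.median}
 L(h)\le\inf_{z\in\R}\int|h-z|\dd\tau\le\int|h-h(r_0)|\dd\tau\le\int_0^1H|h'|\dd r .
\end{equation}
If $I<\infty$, the Cauchy--Schwarz inequality gives $\Lambda(t)\le\sqrt{It}$.

Conversely, assume $\Lambda(t)\le A\sqrt t$ on $[0,1]$, and let $h$ be Lipschitz and nondecreasing. The last two inequalities in~\eqref{eq.median} are then equalities. For small $\lambda>0$,
\[
 \inf_{z\in\R}\int\min\{r/\lambda,|h-z|\}\dd\tau=\frac{L(\lambda h)}\lambda\le A\sqrt{Q(h)} .
\]
We may restrict $z$ to $[h(0),h(1)]$. The integrand then equals $|h-z|$ for $r\ge\lambda(h(1)-h(0))$. Letting $\lambda\downarrow0$ gives $\int Hh'\dd r\le A\sqrt{Q(h)}$. With $h'=H/(w^pP+\eps)$ we have $Q(h)\le\int Hh'\dd r$, and hence $\int H^2/(w^pP+\eps)\dd r\le A^2$. Letting $\eps\downarrow0$ yields $I\le A^2$.
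\end{proof}

The rate can be computed in other cases as well. In the next statement, the constants depend on $v$.

\begin{corollary}\label{cor.rates}
The following estimates hold as $t\downarrow0$.
\begin{enumerate}
\item If $w(r)\asymp|r-r_*|^\beta$ on $(0,1)$, with $0<r_*<1$ and $\beta>0$, then
\[
 \Theta(t)\asymp
 \begin{cases}
 t^{1/2}&\text{if }\beta p<1,\\
 (t\log(1/t))^{1/2}&\text{if }\beta p=1,\\
 t^{1/(1+\beta p)}&\text{if }\beta p>1.
 \end{cases}
\]
\item If $v$ is log-concave, then $\Theta(t)\le Ct^{1/\max\{2,p\}}$.
\end{enumerate}
\end{corollary}

In contrast with~\cite{BCFP}, part (2) assumes nothing about the shape of $u$ itself.

\begin{proof}
(1) Here $H(r)\le Cr^n$. By~\eqref{eq.median} and Cauchy--Schwarz,
\[
 \Lambda(t)\le C\ell+C\sqrt t\Bigl(\int_\ell^1s^{-\beta p}\dd s\Bigr)^{1/2}\qquad\text{for }0<\ell<1 .
\]
The choice $\ell=t^{1/(1+\beta p)}$ gives the upper bounds. For $\beta p<1$, the lower bound follows from~\eqref{eq.scaling}. In the other cases we use functions with $0\le h'\le1$ supported in $[r_*,r^*]$, where $r^*=(1+r_*)/2$. They satisfy $L(h)\ge c\int h'$, since $\tau$ charges both $(r_*/2,r_*)$ and $(r^*,1)$. If $\beta p>1$, take $h'=\mathbf 1_{(r_*,r_*+\ell)}$ with $\ell=ct^{1/(1+\beta p)}$. If $\beta p=1$, take $h'=\ell/(r-r_*)$ on $(r_*+\ell,r^*)$ with $\ell=c(t/\log(1/t))^{1/2}$.

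(2) The function $U$ is bounded and $k=w/U$ agrees a.e.\ with a nondecreasing function. Fix $r_2\in(0,1)$ with $k(r_2)>0$. For a.e.\ $r\le r_2$ we have $H(r)\le P(r)U(0)k(r)\le CP(r)w(r)$. For a.e.\ $r\ge r_2$ we have $H(r)\le P(1)U(r)\le CP(r)w(r)$. So~\eqref{eq.median} gives $L(h)\le C\int|h'|wP\dd r$. If $p\ge2$, this is at most $CQ(h)^{1/p}$, by H\"older's inequality and $|h'|^p\le|h'|^2$. If $p<2$, it is at most $CQ(h)^{1/2}(\int w^{2-p}P\dd r)^{1/2}$, and the last integral is finite.
\end{proof}

\section{Final comments}\label{sec.comments}

\subsection{Two variants of the main estimate}\label{sec.variants}

\subsubsection{The critical set of $u$.}
Let $Z$ be as in the proof of Theorem~\ref{thm.main}. If $r\in Z$ is regular and $|\nabla u|>2\sigma$, then $\xi_r>2$, so that $w^p\phi(\xi_r)\ge c|\nabla u|^p\ge c\sigma^p$. By Lemma~\ref{lem.family}(2) and~\eqref{eq.intro_identity},
\[
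 M_{u^*}(\sigma)=\int_Z\mu_r(\R^n)\dd r\le M_u(2\sigma)+C\,\frac{\delta(u)}{\sigma^p}.
\]
Using this and~\eqref{eq.main} at $\sigma/2$, we see that~\eqref{eq.main} holds with $M_u$ in place of $M_{u^*}$.

\subsubsection{Functions that change sign.}
Let $u$ be real valued with $|u|$ normalized, and set $u^*=|u|^*$. Then~\eqref{eq.main} holds with
\[
 d(u)=\min_\pm\inf_{y\in\R^n}\|u\pm u^*(\cdot-y)\|_{L^1}.
\]
To prove it, place $u_+$ and $u_-$ on two disjoint copies of $\R^n$. This defines a nonnegative function $\tilde u$ with the same distribution and energy as $|u|$. A ball $B_r(y)$ lies in the copy that contains $y$, and the test functions of Lemma~\ref{lem.monotonicity} are extended by zero to the other copy. The $L^1$ distance from $\tilde u$ to a translate of $u^*$ in either copy is at least $d(u)$.

The proof of Theorem~\ref{thm.main}(1) applies verbatim to $\tilde u$ once we check that $D_I\ge0$ and that~\eqref{eq.center} holds, with a larger $C_0$. Let $\vartheta\le1/2$ be the fraction of $E_r$ in the copy that contains less of it. The isoperimetric inequality in each copy gives
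\[
 D_I\ge\vartheta^{1-1/n}+(1-\vartheta)^{1-1/n}-1\ge(2^{1/n}-1)\vartheta .
\]
The larger part of $E_r$ thus has relative isoperimetric deficit at most $2(D_I+\vartheta)\le CD_I$. Apply~\eqref{eq.QII} to that part and enlarge the resulting ball to radius $r$. The total error is at most $C(\sqrt{D_I}+\vartheta)r^n$, which gives~\eqref{eq.center}.

\subsection{Stability with respect to the domain}\label{sec.domains}
For an open set $\Omega$ with $|\Omega|=\omega_n$, let $\mathcal A(\Omega)=\min_y|\Omega\sd B_1(y)|/\omega_n$. The next result shows that the critical set plays no role for functionals that are monotone in $u$.

\begin{proposition}\label{prop.domain}
Let $u\in W^{1,p}_0(\Omega)$ be nonnegative. There is $V\in W_0^{1,p}(B_1)$ with $V\ge u^*$ and
\[
 \int_{B_1}|\nabla V|^p\dd x\le\int_\Omega|\nabla u|^p\dd x-c\,U(1/2)^p\mathcal A(\Omega)^2 .
\]
\end{proposition}

\begin{proof}
Let $V$ minimize $\int|\nabla V|^p$ in $W_0^{1,p}(B_1)$ under the constraint $V\ge u^*$. It is unique, hence radial. Write $W=-\partial_rV$. Nonnegative radial variations show that $r^{n-1}|W|^{p-2}W$ is nonnegative and nondecreasing. Varying towards $u^*$ gives $\int W^{p-1}(w-W)P\dd r\ge0$. Therefore
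\[
 \Delta:=\int|\nabla u|^p-\int|\nabla V|^p=\delta(u)+\int_0^1(w^p-W^p)P\dd r\ge\delta(u)+\phi(\tfrac12)\int_{\{w<W/2\}}W^pP\dd r .
\]
Together with~\eqref{eq.budget}, this yields $\int_0^1\eta^2W^pP\dd r\le C\Delta$.

Let $t=V(1/2)\ge U(1/2)$. We may assume $t>0$, and we choose $r_2\in(1/2,1)$ with $V(r_2)=t/2$. Then $W\ge t$ on a subset of $(1/2,r_2)$ of positive measure, so $W\ge ct$ on $(r_2,1)$ by monotonicity. H\"older's inequality also gives $\int_{r_2}^1W^p\dd r\ge(t/2)^p$. It follows that $\int_{r_2}^1\eta^2\dd r\le C\Delta/t^p$, and that $\eta(s)^2\le C\Delta/t^p$ for some $s\in(r_2,1)$. Since $E_1=\Omega$, estimates~\eqref{eq.center} and~\eqref{eq.outward} give $\mathcal A(\Omega)^2\le C\Delta/t^p$.
\end{proof}

\subsubsection{The Moser--Trudinger functional.}
Let $\alpha_n=n(n\omega_n)^{1/(n-1)}$ and $F(s)=\exp(\alpha_n|s|^{n/(n-1)})-1$, and set
\[
 \MT(\Omega):=\sup\Bigl\{\int_\Omega F(u)\dd x:\ u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_{L^n}\le1\Bigr\}.
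\]
This is finite by Moser's theorem~\cite{Moser}.

\begin{corollary}
There is $c_n>0$ such that $\MT(\Omega)\le\MT(B_1)-c_n\mathcal A(\Omega)^2$ whenever $|\Omega|=\omega_n$.
\end{corollary}

\begin{proof}
By Carleson--Chang~\cite{CC} and Lions~\cite{Lions}, every maximizing sequence of radially nonincreasing functions for $\MT(B_1)$ has a subsequence converging weakly to a maximizer. Such a maximizer is positive on $\partial B_{1/2}$. Otherwise, dilating it by a factor $2$ would keep its energy and multiply the functional by $2^n$. Hence there are $\eps_0,t_0>0$ such that $U(1/2)\ge t_0$ for every admissible $u\ge0$ with $\int F(u)\ge\MT(B_1)-\eps_0$.

For such $u$, Proposition~\ref{prop.domain} with $p=n$ and the convexity of $F$ give
\[
 \int F(u)\le\int F(V)\le\|\nabla V\|_{L^n}\MT(B_1)\le\bigl(1-ct_0^n\mathcal A(\Omega)^2\bigr)^{1/n}\MT(B_1).
\]
For the remaining $u$, use $\mathcal A(\Omega)\le2$.
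\end{proof}

Since $\eps_0$ and $t_0$ come from compactness, we do not claim that this $c_n$ is computable.

\subsubsection{The $p$-Laplacian.}
Let $\lambda_p(\Omega)$ be the infimum of $\|\nabla u\|_{L^p}^p$ over nonnegative $u\in W_0^{1,p}(\Omega)$ with $\|u\|_{L^p}=1$. Suppose that such a $u$ satisfies $\|\nabla u\|_{L^p}^p\le(3/2)^p\lambda_p(B_1)$. Since $\lambda_p(B_{1/2})=2^p\lambda_p(B_1)$, we have $\|(u^*-U(1/2))_+\|_{L^p}\le3/4$, and so $U(1/2)\ge\omega_n^{-1/p}/4$. Applying Proposition~\ref{prop.domain} to these functions, and $\mathcal A(\Omega)\le2$ for the others, gives
\[
 \lambda_p(\Omega)\ge\lambda_p(B_1)+c\,\mathcal A(\Omega)^2 .
\]
This inequality is due to Fusco--Zhang~\cite{FZ}. The present proof supplies a computable constant, which~\cite[Section~5]{GMR} left for future work when $p\ne2$.

\subsection{Remaining questions}
Our theorems concern the $L^1$ distance and functions whose support has finite measure, as in~\cite{CEFT}. Interpolation gives estimates in other Lebesgue norms, but we have not determined the best exponents there. The constant $C_v$ in Theorem~\ref{thm.modulus} depends on the profile, and we do not know a two-sided formula for $\Theta_v$ with constants depending only on $n$ and $p$.

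\end{document}
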